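# Beyond √2/2: Almost Envy-free Allocation When Any Two Agents Share at Most One Good

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study EFX for $(\infty,1)$-bounded valuations, in which a good may be relevant to any number of agents but two agents have at most one relevant good in common. Kaviani, Seddighin and Shahrezaei proved that these instances admit an EFX allocation with fewer than $n/2$ discarded goods and, under subadditivity, a complete $(\sqrt2/2)$-EFX allocation.

We prove that a complete $2^{-1/3}$-EFX allocation ($2^{-1/3}\approx0.794$) exists for any number of agents with $(\infty,1)$-bounded XOS valuations. This includes the additive and submodular cases. For arbitrary monotone $(\infty,1)$-bounded valuations, we obtain exact EFX with fewer than $4\sqrt n$ discarded goods. We also address those authors' question about the Santa Claus problem, by showing that its $(\infty,1)$-bounded case is as hard to approximate as the general case.

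The main proof replaces ranks by three discrete tolls. It uses agents who hold a single good to supply the spare goods that a cyclic exchange needs.

## 1 Introduction

A central question in fair division is how close one can come to envy-freeness when goods cannot be split. The most studied target is *envy-freeness up to any good*, or EFX [8]: nobody may prefer a proper subset of another bundle to her own. In an $\alpha$-EFX allocation, each agent values her own bundle at least $\alpha$ times as much as every such subset.

EFX allocations are now known not to exist in general, even for three agents with submodular valuations [2]. For additive valuations they exist with three agents [10] and, by a recent preprint, with four [21]. For any number of agents, the best guarantees we know of in the literature are $\sqrt2/2$ for additive valuations [19] and $1/2$ for submodular, XOS and subadditive valuations [18].

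Christodoulou et al. [13] proposed restricting how the agents' interests overlap. An instance is $(p,q)$-bounded if each good is relevant to at most $p$ agents and two agents share at most $q$ relevant goods. They proved that EFX allocations exist when $(p,q)=(2,1)$. Kaviani, Seddighin and Shahrezaei [16] removed the bound on $p$. They obtained a complete $(\sqrt2/2)$-EFX allocation for subadditive valuations, and an exact EFX allocation that discards at most $\lfloor n/2\rfloor-1$ goods for monotone valuations.

The factor $\sqrt2/2$ comes from a dichotomy. With tolerance $\beta=1/\alpha$, an agent whose good is envied by a factor of at most $\beta$ can safely take more goods. An agent whose rank (defined in Section 2) is at least $2/\beta$ is rich enough to let someone else take them. These two cases cover everybody exactly when $\beta\ge\sqrt2$. We show how to handle the agents in between:

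> Every $(\infty,1)$-bounded instance with XOS valuations has a complete $2^{-1/3}$-EFX allocation.

This falls short of the two questions that motivate the work. We do not decide whether complete, exact EFX allocations exist for $(\infty,1)$-bounded valuations, and we do not improve the guarantee for unrestricted additive valuations.

## 2 Basic Concepts

An instance has a set $N$ of $n$ agents, a finite set $M$ of goods, and monotone valuations $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. We write $v_i(g)$, $S+g$ and $S-g$ for $v_i(\{g\})$, $S\cup\{g\}$ and $S\setminus\{g\}$.

**Definition 2.1** ([13]). A good $g$ is *relevant* to agent $i$ if $v_i(S+g)>v_i(S)$ for some $S$. Let $M_i$ be the set of these goods, so that $v_i(S)=v_i(S\cap M_i)$. The instance is *$(\infty,1)$-bounded* if $|M_i\cap M_j|\le1$ for all $i\ne j$.

Equivalently, any two goods are both relevant to at most one agent. We do not need the strict monotonicity assumed in [16].

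**Definition 2.2.** A valuation $v$ is *XOS* if for every $S$ there is a nonnegative additive function $a\le v$ with $a(S)=v(S)$.

Additive and monotone submodular valuations are XOS, and XOS valuations are subadditive. For a subadditive valuation, $M_i=\{g:v_i(g)>0\}$.

An **allocation** is a partition $X=\langle X_0,X_1,\dots,X_n\rangle$ of $M$, where $X_0$ is the *pool* of unallocated goods. It is *complete* if $X_0=\emptyset$. Agent $i$ *envies* a set $S$ if $v_i(S)>v_i(X_i)$. For $\beta\ge1$, the allocation is *$(1/\beta)$-EFX* if
$$v_i(X_j-g)\le\beta\,v_i(X_i)\qquad\text{for all agents } i\ne j\text{ and all }g\in X_j .$$
The removed good may be worthless to $i$. The case $\beta=1$ is EFX.

A *basic feasible allocation* gives every agent one good and, subject to this, maximizes $\prod_i v_i(X_i)$. The next lemma, a variant of a reduction in [16], lets us assume that such an allocation exists and has a positive product.

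**Lemma 2.3.** *Suppose the valuations are subadditive and the agents cannot be matched to distinct relevant goods. Then a complete EFX allocation exists.*

**Proof.** By Hall's theorem there is an inclusion-minimal set $A$ of agents for which $G=\bigcup_{i\in A}M_i$ has fewer than $|A|$ goods. Fix $s\in A$. By minimality, $A-s$ can be matched into $G$, and this matching uses all of $G$. Allocate $G$ accordingly.

Start the agents outside $A$ with empty bundles. While one of them envies the pool, take an inclusion-minimal subset of the pool that one of them envies. Give it to such an agent and return her old bundle. Total value increases, so the process ends, and minimality preserves EFX among these agents. Give the final pool to $s$.

No agent outside $A$ envies $s$. The bundles inside $G$ are singletons, and all other bundles are worthless to the agents in $A$. ∎

**Rank and virtual value.** Let $X$ be a basic feasible allocation with positive product. Give each arc $i\to j$ the weight $v_i(X_j)/v_i(X_i)$. The *rank* $R_j\ge1$ is the largest product of weights along a path ending at $j$, the trivial path included [14]. The *virtual value* of $j$ is $\mu^0_j=v_j(X_j)/R_j$ [16].

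**Lemma 2.4** ([14, 16]). *For all agents $i,j$ and all $g\in X_0$,*
$$\frac{v_j(X_i)}{\mu^0_j}\le R_i=\frac{v_i(X_i)}{\mu^0_i}\qquad\text{and}\qquad\frac{v_j(g)}{\mu^0_j}\le1 .$$

**Proof.** No cycle has weight product above $1$, since rotating its goods would increase $\prod_i v_i(X_i)$. Ranks are therefore also maxima over walks, which gives $R_j\,v_j(X_i)/v_j(X_j)\le R_i$. This is the first inequality.

For the second, take a path attaining $R_j$. Give each agent on it the good of her successor, and give $g$ to $j$. This multiplies the product by $v_j(g)/\mu^0_j$, which must be at most $1$. ∎

### 2.1 A General Framework

Both EFX proofs fix a family of states, a potential $\phi$, and update rules that increase $\phi$. We take a state of maximum potential, where no rule applies, and in Section 6 we then run a final step. We make no claim about running time.

The rules use a rooted forest on the agents, in which each parent is willing to take the bundle of her child. We write $\mathrm{root}(t)$ for the root of the tree containing $t$. To *shift toward $t$* means to give each agent before $t$ on the path from $\mathrm{root}(t)$ to $t$ the bundle of the next agent on that path. This frees the root's old bundle and leaves $t$ to be given a new one. Shifts in different trees involve disjoint sets of agents.

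## 3 Results Overview

Table 1 summarizes the results.

| Valuations | Guarantee | Earlier [16] | This paper |
|---|---|---|---|
| XOS | complete $\alpha$-EFX | $\alpha=\sqrt2/2\approx0.707$ | $\alpha=2^{-1/3}\approx0.794$ (Theorem 6.8) |
| Monotone | EFX with discarded goods | at most $\lfloor n/2\rfloor-1$ | fewer than $4\sqrt n$ (Theorem 5.2) |
| Additive | Santa Claus | open question | as hard as the general problem (Theorem 7.1) |

*Table 1. Results for $(\infty,1)$-bounded valuations. The earlier factor $\sqrt2/2$ also covers subadditive valuations.*

The obstacle in both EFX proofs is the same. When an unallocated good cannot be added to a root's bundle, some agent wants that bundle together with the good. Following these agents from root to root produces a cycle. To improve the allocation along the cycle, however, each step needs a different unallocated good.

In Section 5 we find such a cycle by counting, which works while the pool is large. In Section 6 we must find one even when only a single good is left over. We arrange that every step which uses up a spare good leads to a root who holds just one good. The walk can then return to a root with a larger bundle only through a step that releases a new spare good. So the supply never runs out.

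The main open problem is exact EFX for this class. It would also be interesting to use the same accounting for unrestricted additive valuations. The difficulty is that an agent with several goods can then no longer safely take every unallocated good that she values.

## 4 Further Related Work

**Graphs and hypergraphs.** View the agents as vertices and the goods as hyperedges. The $(\infty,1)$-bounded instances are then the linear hypergraphs, that is, those of girth at least three. Exact EFX allocations exist on graphs [13], on multigraphs with cancelable valuations [1], and on hypergraphs of girth at least four [17]. Kakatelis et al. [15] study relaxations of EFX at girth three, including instances with repeated hyperedges.

**Approximate EFX.** The factor $0.618$ for additive valuations [5, 14] was recently raised to $\sqrt2/2$ [19]. Amanatidis et al. [4] obtained $2/3$ in several special cases. Like them, we use different thresholds for singletons and for larger bundles. For unrestricted subadditive valuations, no factor above $2^{-1/6}$ is possible [2].

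**EFX with charity.** Chaudhury et al. [12] showed that discarding fewer than $n$ goods suffices. Minimal envied subsets and cyclic exchanges between sources come from their paper. Akrami et al. [3] discard fewer than $n/2$ goods for restricted additive valuations. Rainbow cycles were introduced in [11] to obtain $(1-\varepsilon)$-EFX with sublinear charity, and Sivashankar [20] proved that the rainbow cycle number is linear.

## 5 A Warmup: Exact EFX with $O(\sqrt n)$ Discarded Goods

The following lemma is a form of the linear bound on the rainbow cycle number [20], and its counting proof is not ours. We include it because we need image sets of different sizes.

**Lemma 5.1.** *Let $f_1,\dots,f_k$ map a nonempty finite set $V$ to itself, and suppose $k!>\prod_c|f_c(V)|$. Then for some $\ell\ge1$ there are distinct $s_1,\dots,s_\ell\in V$ and distinct indices $c_1,\dots,c_\ell$ with $f_{c_i}(s_i)=s_{i+1}$ for all $i$, where $s_{\ell+1}=s_1$.*

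**Proof.** Fix $s\in V$. For an ordering of the indices, apply the maps successively in that order, starting from $s$. Let $x_c$ be the point reached just after applying $f_c$. By the hypothesis, two different orderings produce the same tuple $(x_1,\dots,x_k)$.

For $c\ne d$, draw an arc $c\to d$ if $f_d(x_c)=x_d$. Both orderings are Hamiltonian paths of this digraph. An acyclic digraph has at most one Hamiltonian path, so there is a directed cycle. It yields a closed walk in $V$ that uses no map twice. A shortest such closed walk repeats no point. ∎

**Theorem 5.2.** *Every $(\infty,1)$-bounded instance with monotone valuations has an EFX allocation that discards fewer than $4\sqrt n$ goods.*

**Proof.** Among the EFX allocations, choose $X$ to maximize lexicographically
$$\phi(X)=\Big[\sum_{i\in N} v_i(X_i),\ \sum_{i\in N}|X_i|\Big].$$
The envy graph is acyclic, since rotating a cycle would increase $\phi$. Fix a spanning forest of envy arcs whose roots are the sources, and let $V$ be the set of sources.

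Let $s\in V$ and $g\in X_0$. Some agent envies $X_s+g$, because otherwise giving $g$ to $s$ would preserve EFX and increase $\phi$. Choose an inclusion-minimal set $Z(s,g)\subseteq X_s+g$ that some agent envies, and let $t(s,g)$ be such an agent. Nobody envies $X_s$, so $g$ is relevant to $t(s,g)$. Define $f_g(s)=\mathrm{root}(t(s,g))$. Then $|f_g(V)|\le d_g$, where $d_g$ is the number of agents to whom $g$ is relevant.

Suppose that $k=|X_0|\ge4\sqrt n$. Put $\delta_i=|M_i\cap X_0|$ and $D=\sum_i\delta_i=\sum_{g\in X_0}d_g$. Two goods are both relevant to at most one agent, so $\sum_i\delta_i(\delta_i-1)\le k^2$. By the Cauchy–Schwarz inequality, $D^2\le n(D+k^2)$, and hence $D\le n+k\sqrt n$. It follows that $D/k\le\frac54\sqrt n\le\frac{5}{16}k<k/e$, and so
$$\prod_{g\in X_0}|f_g(V)|\le(D/k)^k<(k/e)^k<k! .$$

Lemma 5.1 gives distinct sources $s_i$ and distinct goods $g_i$ with $\mathrm{root}(t(s_i,g_i))=s_{i+1}$, cyclically. For each $i$, shift toward $t(s_i,g_i)$ and give her $Z(s_i,g_i)$. Return the unused goods to the pool.

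Nobody loses value and somebody gains. Each bundle is either an old bundle or a set with no envied proper subset. The new allocation is therefore EFX and has larger potential, a contradiction. ∎

## 6 $2^{-1/3}$-EFX for $(\infty,1)$-bounded XOS Valuations

Throughout this section, $\beta=2^{1/3}$. By Lemma 2.3, we may assume that a basic feasible allocation with positive product exists.

We treat the virtual values as variables. For $\mu\in\mathbb R^n_{>0}$, write $w_i=v_i/\mu_i$. The **toll** of a good $g$ is
$$\tau(g)=\begin{cases}1&\text{if }\max_j w_j(g)\le\beta,\\ \beta&\text{if }\beta<\max_jw_j(g)\le\beta^2,\\ \beta^2&\text{if }\max_jw_j(g)>\beta^2.\end{cases}$$
A good of toll $1$ is *light*. A singleton has the toll of its good, and every bundle of two or more goods has toll $\beta$. A pair $(X,\mu)$ is **admissible** if it has the following properties.

1. For every agent $i$, we have $\emptyset\ne X_i\subseteq M_i$.
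2. Every good that is not light is the entire bundle of some agent.
3. For every agent $i$, we have $w_i(X_i)\ge\tau(X_i)$.

The potential is $\phi(X,\mu)=\sum_i\mu_i$.

**Lemma 6.1.** *Among the admissible pairs with $\mu\ge\mu^0$, there is one of maximum potential.*

**Proof.** The basic feasible allocation is admissible with $\mu^0$. Indeed, by Lemma 2.4 every pool good is light, and the holder of each allocated good $g$ attains $\max_jw_j(g)$, which is at least $1$.

Now fix an allocation $X$ with Property 1. Properties 2 and 3 together are equivalent to the following conditions:

- $v_i(X_i)\ge\mu_i$ if $|X_i|=1$, and $v_i(X_i)\ge\beta\mu_i$ otherwise.
- For every good $g$, agent $j$ and $\theta\in\{\beta,\beta^2\}$, either $v_j(g)\le\theta\mu_j$, or some agent $i$ has $X_i=\{g\}$ and $v_i(g)\ge\theta\mu_i$.

Together with $\mu\ge\mu^0$, these define a compact set of vectors $\mu$. There are finitely many allocations, so the maximum is attained. ∎

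Fix such a pair $(X,\mu)$ for the rest of the section.

**Lemma 6.2.** *If $(X',\mu)$ is admissible, then $w_i(X'_i)=\tau(X'_i)$ for every agent $i$.*

**Proof.** Suppose $w_i(X'_i)>\tau(X'_i)$, and increase $\mu_i$ slightly. No toll increases, light goods stay light, and agent $i$ still meets her toll. The pair remains admissible and has larger potential, a contradiction. ∎

In particular, every agent has one of four types under $X$.

| Type | Bundle | $w_i(X_i)$ |
|---|---|---|
| low | one light good | $1$ |
| compound | two or more light goods | $\beta$ |
| middle | one good of toll $\beta$ | $\beta$ |
| high | one good of toll $\beta^2$ | $\beta^2$ |

**The forest.** Let $i$ be a middle or high agent, and let $g$ be her good. By the definition of tolls, some agent $j$ has $w_j(g)>\tau(g)$, and $j\ne i$ by Lemma 6.2. Make one such $j$ the parent of $i$, choosing a low agent whenever possible.

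The parent relation has no cycle, because rotating goods along one would contradict Lemma 6.2. We obtain a forest whose roots are exactly the low and compound agents. A middle agent is *guarded* if her parent is low, and *open* otherwise.

**Claims.** Agent $t$ **claims** a set $S$ of light goods if $w_t(S)>\beta$, or if $w_t(g)>1$ for some $g\in S$. In either case there is a nonempty bundle $B\subseteq S\cap M_t$ with $w_t(B)>\tau(B)$. If some good of $S$ has $w_t(g)>1$, take $B=\{g\}$. Otherwise take $B=S\cap M_t$.

### 6.1 Update Rule 1

This rule applies if some agent $t$ claims the pool. We shift toward $t$, give her a bundle $B$ as above, and return the root's old bundle to the pool.

**Lemma 6.3.** *Rule 1 does not apply. Hence $w_t(X_0)\le\beta$ and $w_t(g)\le1$ for every agent $t$ and every $g\in X_0$.*

**Proof.** Every agent who moves receives relevant goods whose value strictly exceeds their toll. Goods that are not light remain singleton bundles, since a root holds only light goods. The resulting pair would be admissible, contradicting Lemma 6.2. ∎

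### 6.2 Update Rule 2

This rule applies if, for some $\ell\ge1$, there are distinct roots $s_1,\dots,s_\ell$, pairwise disjoint sets $J_1,\dots,J_\ell\subseteq X_0$, and agents $t_1,\dots,t_\ell$ such that
$$t_i\text{ claims }X_{s_i}\cup J_i\qquad\text{and}\qquad\mathrm{root}(t_i)=s_{i+1},$$
where $s_{\ell+1}=s_1$. For each $i$, we shift toward $t_i$ and give her a bundle $B\subseteq X_{s_i}\cup J_i$ as above. Unused goods go to the pool.

**Lemma 6.4.** *Rule 2 does not apply.*

**Proof.** The shifts take place in different trees and free exactly the bundles $X_{s_i}$. The sets $X_{s_i}\cup J_i$ are disjoint and consist of light goods. As in Lemma 6.3, the result would be admissible, and some agent would strictly exceed her toll. This contradicts Lemma 6.2. ∎

### 6.3 Final Step

We now distribute the pool in three phases. No agent gives up a good.

**Phase 1.** In any order, each compound agent and each open middle agent takes all remaining pool goods that are relevant to her. Call the resulting allocation $Y$. We have $Y_i\subseteq M_i$ for every agent $i$, and the goods of $Y_0$ are relevant only to low, guarded and high agents.

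**Lemma 6.5.** *For all agents $j\ne i$ and all $x\in Y_i$, we have $w_j(Y_i-x)\le\beta\,w_j(X_j)$.*

**Proof.** This is clear if $|Y_i|=1$. Otherwise $i$ is compound or open. Since $Y_i\subseteq M_i$, at most one good of $Y_i$ is relevant to $j$. It therefore suffices to show that $w_j(h)\le\beta w_j(X_j)$ for each $h\in Y_i$.

If $h$ is light, then $w_j(h)\le\beta\le\beta w_j(X_j)$. Otherwise $i$ is open and $h$ is her good of toll $\beta$. If $j$ is low, then $w_j(h)\le\beta$, or else $i$ would have been given a low parent. If $j$ is not low, then $w_j(h)\le\beta^2\le\beta w_j(X_j)$. ∎

The goods of $Y_0$ will go to the roots. Let $s$ be a root and let $J\subseteq Y_0$. An agent $t\ne s$ **objects** to $J$ at $s$ if
$$w_t\big((Y_s\cup J)-x\big)>\beta\,w_t(X_t)\qquad\text{for some }x\in Y_s\cup J. \tag{1}$$
If nobody objects, $J$ is **safe** for $s$. The empty set is safe by Lemma 6.5, and subsets of safe sets are safe.

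The bundle $Y_s$ consists of light goods, at most one of which is relevant to an agent $t\ne s$. Thus $w_t(Y_s)\le\beta$, and an objector must have a relevant good in $J$. She is therefore low, guarded or high. Consequently:

$$\text{every objector is high or has a low root.} \tag{2}$$

The next lemma shows that a high objector always has a good to spare. Her threshold in (1) is $\beta^3=2$.

**Lemma 6.6.** *Let $t$ be a high agent, $s$ a root, and $J\subseteq Y_0$. If $w_t(Y_s\cup J)>2$, then $t$ claims $Y_s\cup(J-y)$ for some $y\in J$.*

**Proof.** Since $w_t(Y_s)\le\beta<2$, the set $J$ is nonempty. If $w_t(Y_s)>1$, then the one good of $Y_s$ that is relevant to $t$ has value above $1$, and any $y\in J$ works.

Otherwise $w_t(Y_s)\le1$. Let $a\le w_t$ be a nonnegative additive function with $a(Y_s\cup J)=w_t(Y_s\cup J)$. Then $a(J)>1$, so $|J|\ge2$ by Lemma 6.3. The same lemma gives $a(J)\le\beta$, so some $y\in J$ has $a(y)\le\beta/2$. Since $\beta<4/3$,
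$$w_t\big(Y_s\cup(J-y)\big)>2-\frac{\beta}{2}>\beta .\qquad∎$$

Let $R$ denote the set of goods not yet distributed, initially $Y_0$. In the remaining phases, each root $s$ receives a safe set $K_s\subseteq R$, which is then removed from $R$.

**Phase 2.** Process the compound roots $s$ in any order.

- If there is a safe set $K\subseteq R$ such that some agent claims $Y_s\cup K$, put $K_s=K$ and call $s$ *claimed*.
- Otherwise, let $K_s$ be an inclusion-maximal safe subset of $R$ and call $s$ *unclaimed*.

**Lemma 6.7.** *Let $s$ be an unclaimed compound root, and let $g$ be any good that remains after Phase 2. Then an agent with a low root claims $Y_s\cup(K_s+g)$.*

**Proof.** The good $g$ was available when $s$ was processed, so $K_s+g$ is unsafe by maximality. Let $J$ be an inclusion-minimal unsafe subset of $K_s+g$, and let $t$ object to $J$.

If $t$ were high, Lemma 6.6 would give a good $y\in J$ such that $t$ claims $Y_s\cup(J-y)$. The set $J-y$ is safe and was available, so $s$ would be claimed. Hence, by (2), agent $t$ has a low root. By (1), $w_t(Y_s\cup(K_s+g))>\beta$. ∎

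**Phase 3.** Process the low roots $s$ in any order. If $R$ is safe for $s$, put $K_s=R$.

Otherwise, take an inclusion-minimal unsafe set $J\subseteq R$, with an objector $t$ and a good $x$ as in (1). The bundle $Y_s$ is a singleton. If $x$ were its good, then (1) would give $w_t(J)>\beta$, contrary to Lemma 6.3. So $x\in J$, and we put $K_s=J-x$. This set is safe by minimality, and $w_t(Y_s\cup K_s)>\beta w_t(X_t)$. By (2) and Lemma 6.6, one of the following holds.

- **(a)** Agent $t$ has a low root and claims $Y_s\cup K_s$.
- **(b)** Agent $t$ claims $Y_s\cup(K_s-y_s)$ for some good $y_s\in K_s$.

Fix one such case for $s$. Finally, let $X^*$ give $Y_s\cup K_s$ to each root $s$, and $Y_i$ to every other agent $i$.

**Theorem 6.8.** *For every $(\infty,1)$-bounded instance with XOS valuations, a complete $2^{-1/3}$-EFX allocation exists.*

**Proof.** Every $K_s$ is safe, and $X_i\subseteq X^*_i$ for every agent $i$. Together with Lemma 6.5, this shows that $X^*$ is $(1/\beta)$-EFX. It remains to show that $X^*$ is complete.

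Suppose that a good $g_0$ is left after Phase 3. Then every low root falls under case (a) or case (b). We walk from root to root, carrying at most one *spare* good. Start at any root, with $g_0$ as the spare. At the current root $s$, choose a set $L_s$ and an agent $t_s$ who claims $Y_s\cup L_s$, according to the table below. Then move to $\mathrm{root}(t_s)$.

| Current root $s$ | $L_s$ | Spare afterwards | Next root |
|---|---|---|---|
| compound, claimed | $K_s$ | unchanged | any |
| compound, unclaimed | $K_s$ plus the spare | none | low, by Lemma 6.7 |
| low, case (a) | $K_s$ | unchanged | low |
| low, case (b) | $K_s-y_s$ | $y_s$ | any |

Apart from the start, a compound root can be reached only through the first or the last row. By induction, we hold a spare whenever we stand at a compound root. Every spare is $g_0$ or some $y_s$, so it remained after Phase 2, and Lemma 6.7 applies to it. The walk is therefore well defined.

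Stop when a root is reached for the second time. The sets $L_s$ chosen so far are pairwise disjoint. Indeed, the sets $K_s$ are disjoint and avoid $g_0$, a good $y_s$ becomes the spare only after being left out of $L_s$, and each spare is used at most once.

For the roots on the resulting cycle, put $J_s=(Y_s\setminus X_s)\cup L_s$. These are pairwise disjoint subsets of $X_0$, and $t_s$ claims $X_s\cup J_s$. Thus Rule 2 applies to $X$, contradicting Lemma 6.4. ∎

## 7 The Santa Claus Problem for $(\infty,1)$-bounded Valuations

The Santa Claus problem asks for an allocation that maximizes $\min_iv_i(X_i)$ under additive valuations. Its restricted additive case has constant-factor approximation algorithms [6], and Kaviani et al. [16] asked whether analogous results hold for $(\infty,1)$-bounded valuations. Any such algorithm would solve the general problem equally well. The auxiliary agents below are of the kind used in [7, 9].

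**Theorem 7.1.** *A polynomial-time $\alpha$-approximation for the Santa Claus problem with $(\infty,1)$-bounded additive valuations, for a constant $\alpha$, yields one for all additive valuations.*

**Proof.** Given an additive instance, let $L=\max_iv_i(M)$. Keep all original agents and goods. For every pair $(i,g)$ with $v_i(g)>0$, add a good $c_{ig}$ and an agent $r_{ig}$. In the new instance, agent $i$ values $c_{ig}$ at $v_i(g)$, and agent $r_{ig}$ values each of $c_{ig}$ and $g$ at $L$. All other values are zero.

Agents $i$ and $r_{ig}$ share only $c_{ig}$, agents $r_{ig}$ and $r_{jg}$ share only $g$, and no other pair shares a good. The new instance is therefore $(\infty,1)$-bounded.

Take an allocation $X$ of the original instance. Whenever $g\in X_i$ and $v_i(g)>0$, give $c_{ig}$ to $i$ and $g$ to $r_{ig}$. Give every other agent $r_{ig}$ her good $c_{ig}$. The minimum value is unchanged.

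Conversely, take an allocation of the new instance with positive minimum value. If $i$ holds $c_{ig}$, then $r_{ig}$ must hold $g$, so for each $g$ this happens for at most one $i$. Giving $g$ to that agent in the original instance does not decrease the minimum value. Hence the two optima are equal, and approximate solutions carry over. ∎
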